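\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\inv}{^{-1}}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}

\title{Lifting Bounded Sets from Quotients of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed normal subgroup $H$ of a Polish group $G$ such that $G/H$ has metrisable coarse structure, P\'erez Estrada and Rosendal gave three characterisations of when the left coarse structure of $G/H$ is the quotient of that of $G$. We give an elementary proof of their theorem. Analytic sets, the Baire property and Pettis' lemma are replaced by one approximation from a countable dense set, and completeness is needed only for $G/H$.
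\end{abstract}

\section{Introduction}
A subset of a topological group $G$ is called \emph{bounded} if it has finite diameter in every continuous left-invariant pseudometric. The bounded sets determine the left coarse structure $\E_L(G)$ and with it the large-scale geometry of $G$ \cite{Ros22}. If $H$ is a closed normal subgroup and $\pi\colon G\to G/H$ is the quotient map, then $G/H$ has two geometries: its own left coarse structure $\E_L(G/H)$ and the quotient $\E_q(G/H)$ of $\E_L(G)$.

\begin{question}\label{q:main}
For which pairs $H\trianglelefteq G$ do $\E_q(G/H)$ and $\E_L(G/H)$ agree?
\end{question}

C. P\'erez Estrada and C. Rosendal showed that the two can differ, already for mapping class groups of infinite-type surfaces. They derived this from their main characterisation \cite[Theorem 1]{PR26}, which answers Question \ref{q:main} for Polish groups whenever $\E_L(G/H)$ is metrisable.

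\begin{theorem}[P\'erez Estrada--Rosendal]\label{thm:intro}
Let $G$ be a Polish group and $H$ a closed normal subgroup with $\E_L(G/H)$ metrisable. These four conditions are equivalent:
\begin{enumerate}
\item $\E_q(G/H)=\E_L(G/H)$,
\item each bounded subset of $G/H$ is the image under $\pi$ of a bounded subset of $G$,
\item there are bounded sets $A_1,A_2,\ldots\subseteq G$ with $G=\bigcup_nHA_n$,
\item $\pi$ has a \emph{modest} section, meaning a section that takes bounded sets to bounded sets.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (3)$\Rightarrow$(2), for which one has to find a single bounded set whose image has nonempty interior. The only earlier proof we know of, in \cite[Section 6]{PR26}, takes closures in $G$. The sets $H\overline{A_n}$ need not be closed, so descriptive set theory is called upon: they are analytic, analytic sets have the Baire property, and Pettis' lemma then applies to one that is nonmeagre.

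We take closures in $G/H$ instead. By Baire's theorem, one of the closed sets $\overline{\pi[A_m]}$ has nonempty interior, and we show that under (3) \emph{this closure is itself the image of a bounded set}. Explicitly,
$$
\overline{\pi[A_m]}\;\subseteq\;\pi[A_mKD],\qquad D=\bigcup_n\big(A_n\inv A_n\cap V_n\big),
$$
where $(V_n)$ is a decreasing basis of identity neighbourhoods and $K$ is a suitable sequence tending to $1$. The verification, Lemma \ref{lem:closure}, uses two approximations and involves no iteration, category or completeness. As a result, the theorem holds for every separable metrisable $G$ with Polish quotient $G/H$.

The other implications are checked directly on entourages, so we need neither the preparatory results of \cite{PR26} on quotient coarse structures nor the equivalence of metrisability with local boundedness. Apart from Baire's theorem and the fact that quotients of Polish groups are Polish, the proof quotes only the standard description of bounded sets in Fact \ref{fact} below. The original proof uses all three as well.

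Our argument has its antecedents in the theory of metrisable locally convex spaces, for which see \cite[\S 29]{Kot69}. Lemma \ref{lem:shrink} is a group version of Mackey's countability condition. Correcting a countable dense set by a null sequence is the device behind Grothendieck's observation that a separable bounded subset of the completion of such a space lies in the closure of a bounded subset of the space. Closest in spirit to Lemma \ref{lem:closure} is the theorem of J. Bonet and S. Dierolf \cite{BD93} that a quotient map of Fr\'echet spaces which lifts all bounded sets up to closure lifts them exactly. None of these linear results is used. The passage from one neighbourhood to all bounded sets and the construction of the section are as in \cite{PR26}, while the translation between entourages and bounded sets is that of A. Nicas and D. Rosenthal \cite{NR12}.

In the last section we also shorten the deduction of the mapping class group counterexample. The two further sufficient conditions in \cite[Theorems 2 and 3]{PR26} are independent of Theorem \ref{thm:intro} and are not treated here.

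\section{Background on coarse structures and bounded sets}
Following J. Roe \cite{Roe03}, a \emph{coarse structure} on a set $X$ is a family of subsets of $X\times X$, the \emph{entourages}, that contains the diagonal and is stable under subsets, finite unions, transposition and composition. For instance, the sets on which a given pseudometric $d$ is bounded form a coarse structure $\E_d$. Those arising from a metric in this way are called \emph{metrisable}.

For a topological group $G$, one sets $\E_L(G)=\bigcap_d\E_d$, with $d$ running over the continuous left-invariant pseudometrics. Thus $A\subseteq G$ is bounded exactly when $A\times A\in\E_L(G)$ or, equivalently, when every function $d(1,\cdot)$ is bounded on $A$. These functions are continuous, subadditive and invariant under inversion. So the class of bounded sets contains the finite sets and is stable under subsets, finite unions, inverses, products and closures. Writing
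$$
\delta(E)=\{g\inv f\mid (g,f)\in E\}
$$
and noting that $d(g,f)=d(1,g\inv f)$, we also have
\begin{equation}\label{eq:delta}
E\in\E_L(G)\quad\Leftrightarrow\quad\delta(E)\text{ is bounded}.\tag{$*$}
\end{equation}

\begin{fact}[{\cite[Proposition 2.15]{Ros22}}]\label{fact}
If $B$ is a bounded subset of a Polish group and $U$ is an identity neighbourhood in that group, then $B\subseteq(FU)^k$ for some finite set $F$ and some $k\geqslant1$.
\end{fact}

Now let $H$ be a closed normal subgroup of $G$. The quotient map $\pi$ is continuous and open, and $G/H$ is Polish if $G$ is \cite[Section 1.2]{BK96}. By definition, $\E_q(G/H)$ is the smallest coarse structure containing $(\pi\times\pi)[E]$ for every $E\in\E_L(G)$. Since $\pi$ is a homomorphism,
\begin{equation}\label{eq:push}
\delta\big((\pi\times\pi)[E]\big)=\pi[\delta(E)].\tag{$**$}
\end{equation}

\begin{definition}
A set $B\subseteq G/H$ is \emph{liftable} if $B\subseteq\pi[A]$ for some bounded $A\subseteq G$.
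\end{definition}

In that case $B$ is precisely the image of the bounded set $A\cap\pi\inv(B)$. Finite sets are liftable, and so are subsets, finite unions, inverses and products of liftable sets. Every liftable set is bounded in $G/H$, because continuous left-invariant pseudometrics on $G/H$ pull back to such pseudometrics on $G$.

\section{Lifting results}
In this section, $G$ is a separable metrisable group and $H$ is a closed normal subgroup. Fix a basis $V_1\supseteq V_2\supseteq\ldots$ of symmetric open identity neighbourhoods in $G$.

\begin{lemma}\label{lem:shrink}
If $S_n\subseteq V_n$ is bounded for each $n$, then $\bigcup_nS_n$ is bounded.
\end{lemma}

\begin{proof}
Given a continuous left-invariant pseudometric $d$, choose $N$ with $d(1,\cdot)<1$ on $V_N$. Then $d(1,\cdot)$ is bounded on $S_1\cup\cdots\cup S_N\cup V_N$, which contains $\bigcup_nS_n$.
\end{proof}

\begin{lemma}\label{lem:closure}
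Suppose $G/H=\bigcup_n\pi[A_n]$ with each $A_n\subseteq G$ bounded. Then $\overline{\pi[A]}$ is liftable for every bounded $A\subseteq G$.
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Intersect each $A_n$ with $\pi\inv\big(\overline{\pi[A]}\big)$, so that now $\bigcup_n\pi[A_n]=\overline{\pi[A]}$. Take a countable dense subset of each $A_n$ and list all of these points as $c_1,c_2,\ldots$, allowing repetitions. The open set $\pi[c_jV_j]$ contains the point $\pi(c_j)\in\overline{\pi[A]}$ and hence meets $\pi[A]$. So there is $v_j\in V_j$ with $\pi(c_j)\in\pi[Av_j]$. By Lemma \ref{lem:shrink}, the sets
$$
K=\{v_1,v_2,\ldots\}\qquad\text{and}\qquad D=\bigcup_n\big(A_n\inv A_n\cap V_n\big)
$$
are bounded. For any $n$ and $g\in A_n$, density gives some $c_j\in A_n\cap gV_n$. Then $c_j\inv g\in D$ and
$$
\pi(g)=\pi(c_j)\,\pi(c_j\inv g)\in\pi[AKD].
$$
Thus $\overline{\pi[A]}\subseteq\pi[AKD]$.
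\end{proof}

We can now prove Theorem \ref{thm:intro}, in the following slightly more general form.

\begin{theorem}\label{thm:main}
Let $H$ be a closed normal subgroup of a separable metrisable group $G$ such that $G/H$ is Polish and $\E_L(G/H)$ is metrisable. These four conditions are equivalent:
\begin{enumerate}
\item $\E_q(G/H)=\E_L(G/H)$,
\item each bounded subset of $G/H$ is liftable,
\item there are bounded sets $A_1,A_2,\ldots\subseteq G$ with $G=\bigcup_nHA_n$, that is, with $G/H=\bigcup_n\pi[A_n]$,
\item $\pi$ has a modest section.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a metric inducing $\E_L(G/H)$ and let $B_n$ be its ball of radius $n$ about $1$. The $B_n$ cover $G/H$, and a subset of $G/H$ is bounded exactly when it lies in one of them.

(3)$\Rightarrow$(2): By Baire's theorem, some $\overline{\pi[A_m]}$ has nonempty interior, and by Lemma \ref{lem:closure} this set is liftable. Translating it, we obtain a liftable identity neighbourhood $U$. By Fact \ref{fact}, each bounded subset of $G/H$ lies in a set $(FU)^k$ with $F$ finite, and such a set is liftable.

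(2)$\Rightarrow$(4): Write $B_n=\pi[C_n]$ with $C_n$ bounded. For $x\in G/H$, take the least $n$ with $x\in B_n$ and choose a preimage $\phi(x)\in C_n$ of $x$. Then $\phi[B_n]\subseteq C_1\cup\cdots\cup C_n$ for all $n$, so $\phi$ is a modest section.

(4)$\Rightarrow$(1): As liftable sets are bounded, \eqref{eq:delta} and \eqref{eq:push} give $\E_q(G/H)\subseteq\E_L(G/H)$. Conversely, if $\phi$ is a modest section and $E\in\E_L(G/H)$, then $E$ is the image under $\pi\times\pi$ of
$$
E'=\big\{\big(\phi(x),\,\phi(x)\phi(x\inv y)\big)\;\big|\;(x,y)\in E\big\}.
$$
Since $\delta(E')=\phi[\delta(E)]$ is bounded, $E'\in\E_L(G)$ and hence $E\in\E_q(G/H)$.

(1)$\Rightarrow$(3): The sets $E\subseteq G/H\times G/H$ with $\delta(E)$ liftable form a coarse structure. Indeed, $\delta$ sends the diagonal to $\{1\}$, preserves inclusions and unions, and satisfies $\delta(E^{\mathsf T})=\delta(E)\inv$ and $\delta(E_1\circ E_2)\subseteq\delta(E_1)\delta(E_2)$. By \eqref{eq:delta} and \eqref{eq:push}, this structure contains the generators of $\E_q(G/H)$, so by (1) it contains $\E_L(G/H)$. In particular, each $B_n=\delta(\{1\}\times B_n)$ is liftable, and these sets cover $G/H$.
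\end{proof}

When the theorem is restated in \cite[Section 6]{PR26}, condition (1) also includes equality with the structure $\E_{\rm Haus}(G/H)=\bigcap_d\E_{d_{\rm Haus}}$. Here $d$ runs over the continuous left-invariant pseudometrics on $G$ and
$$
d_{\rm Haus}\big(\pi(g),\pi(f)\big)=\inf_{h\in H}d(hg,f)
$$
is the Hausdorff distance between cosets. As noted there, this changes nothing. Each $d_{\rm Haus}$ is left-invariant since $H$ is normal, and continuous since $d_{\rm Haus}(\pi(g),1)\leqslant d(g,1)$ and $\pi$ is open. Moreover, any continuous left-invariant pseudometric on $G/H$ equals $d_{\rm Haus}$ for its own pullback $d$. So $\E_{\rm Haus}(G/H)=\E_L(G/H)$ in all cases.

\section{The counterexamples revisited}
The principal counterexample of \cite{PR26} needs only the easy implication (1)$\Rightarrow$(3). Let $\Sigma$ be the Loch Ness monster surface and let $G$ be the pure mapping class group of $\Sigma$ with a finite nonzero number of punctures. By the Birman exact sequence, as recalled in \cite[Section 1]{PR26}, the Polish group $G$ has a countable closed normal subgroup $H$ with $G/H\cong{\rm PMap}(\Sigma)$. By a theorem of T. Hill \cite[Theorem 1.1]{Hil25}, which builds on work of K. Mann and K. Rafi \cite{MR23}, the group ${\rm PMap}(\Sigma)$ is bounded, whereas $G$ has no bounded identity neighbourhood. In particular, $\E_L(G/H)$ is induced by any bounded metric.

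If (3) held, the countably many closed bounded sets $h\overline{A_n}$, with $h\in H$ and $n\geqslant 1$, would cover $G$. By Baire's theorem, a translate of one of them would be a bounded identity neighbourhood, which is impossible. So (3) fails and $\E_q(G/H)\neq\E_L(G/H)$. This avoids modest sections and the extension theorem \cite[Corollary 4.16]{Ros22}, through which the original deduction passes.

Finally, the linear example of Bonet and Dierolf shows that the covering hypothesis in Lemma \ref{lem:closure} cannot be dropped. Consider the quotient map of Polish groups
$$
\pi\colon c_0(\ell_2)\times\ell_1^{\mathbb N}\to\ell_2^{\mathbb N},\qquad\pi(x,y)=x+y,
$$
and let $A$ be the unit ball of $c_0(\ell_2)\times\{0\}$. Truncating sequences shows that $\overline{\pi[A]}$ is the countable power of the closed unit ball of $\ell_2$. By \cite[Section 7]{PR26}, this set has a subset that is not liftable, and so it is not liftable itself.

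\end{document}
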